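\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\sE{{\mathfrak E}} \def\sH{{\mathfrak H}}
\def\sK{{\mathfrak K}} \def\sL{{\mathfrak L}}
\def\dC{{\mathbb C}} \def\dN{{\mathbb N}}
\def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cH{{\mathcal H}} \def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}} \def\cR{{\mathcal R}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\dist{{\rm dist\,}}
\def\eps{\varepsilon}
\def\ovl{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Resolvent growth and invariant subspaces]
{Operators with the resolvent norm of a normal operator \\
and no invariant subspaces}
\author{Claude}
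\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert space operator $T$ satisfies the growth condition $(G_1)$
if $\|(T-z)^{-1}\|=1/{\rm dist\,}(z,\sigma(T))$ outside its spectrum.
It is shown that such an operator need not have a nontrivial closed
invariant subspace. More generally, for each unbounded sequence
$1\le C_1\le C_2\le\cdots$ an operator $T$ without invariant subspaces
is constructed such that $\|r(T)\|\le C_m\sup_{\sigma(T)}|r|$ for all
rational functions $r$ of degree $m$ with poles off $\sigma(T)$. Hence
the constant in the invariant subspace theorems of Agler and Stampfli
cannot be allowed to grow with the degree, however slowly. The
spectrum of $T$ is a Jordan arc. It can have Hausdorff dimension one,
but it cannot be rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sH$ be a separable infinite-dimensional complex Hilbert space
and let $T$ be a bounded linear operator in $\sH$ with spectrum
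$\sigma(T)$. The operator $T$ is called \textit{transitive} if $\{0\}$
and $\sH$ are its only closed invariant subspaces. It is said to
satisfy the \textit{growth condition} $(G_1)$ if
\begin{equation}\label{G1}
 \|(T-z)^{-1}\|=\frac{1}{\dist(z,\sigma(T))},
 \quad z\in\dC\setminus\sigma(T).
\end{equation}
This means that $T$ has the same pseudospectra as a normal operator.
Write $\|r\|_X$ for the supremum of $|r|$ on a set $X$. The spectrum
is a \textit{$K$-spectral set} for $T$ if
\begin{equation}\label{Kspec}
 \|r(T)\|\le K\|r\|_{\sigma(T)}
\end{equation}
for all rational functions $r$ with poles off $\sigma(T)$. The
\textit{degree} of $r$ is the larger of the degrees of its numerator
and denominator in lowest terms. Each sequence
$1\le C_1\le C_2\le\cdots$ gives rise to the condition
\begin{equation}\label{scale}
 \|r(T)\|\le C_m\|r\|_{\sigma(T)},\quad \deg r\le m,\quad m\in\dN,
\end{equation}
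where again the poles of $r$ lie off $\sigma(T)$. If $C_1=1$, then
\eqref{scale} implies \eqref{G1}, and if the sequence is bounded, then
it implies \eqref{Kspec}.

Conditions of this kind are a classical source of invariant subspaces.
An operator satisfying $(G_1)$ is normal if its spectrum lies on a
line \cite{Niem}, on a circle \cite{Don}, or on a $C^2$ Jordan curve
\cite{St69}. If the spectrum is a smooth arc, then even polynomial
growth of the resolvent yields invariant subspaces; see
\cite[Chapter~6]{RR}. For operators satisfying $(G_1)$ with general
spectra see \cite{Lue}, \cite{Put}, and for operators whose spectrum
contains the boundary of the numerical range see \cite{MT}. Following
the work of S.W.~Brown \cite{Br} on subnormal operators,
J.~Agler~\cite{Ag} (for $K=1$) and J.G.~Stampfli~\cite{St80} proved
that an operator satisfying \eqref{Kspec} is never transitive,
whatever its spectrum. The question whether the same is true under
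$(G_1)$ appears to have remained open. Transitive operators in Hilbert
space have been found only recently, by the coupled-block construction
of \cite{Cl}; see also \cite{Ba}, \cite{Tao}. Variants of that
construction give quasinilpotent operators \cite{Ba}, operators whose
spectrum is the closed unit disk \cite{BCNV}, and contractions of
spectral radius one \cite{Rad1}. However, an operator satisfying
$(G_1)$ is scalar if its spectrum is a point, and it satisfies
\eqref{Kspec} if its spectrum is a disk.

In this paper the question is answered in the negative. For every
unbounded sequence $(C_m)$ a transitive operator satisfying
\eqref{scale} is constructed (Theorem~\ref{main}). In particular, a
transitive operator can satisfy $(G_1)$, and even
$\|r(T)\|=\|r\|_{\sigma(T)}$ for all $r$ up to a prescribed degree.
The spectrum is a Jordan arc, which can be made a null set for any
given Hausdorff measure whose gauge is $o(t)$. It is also shown that
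the arc cannot be rectifiable, and that every normal operator with
connected spectrum is a norm limit of such transitive operators.

The scheme which produces transitivity is that of \cite{Cl}, in the
form given in \cite[Section~2]{Ba}: a matrix is repeatedly doubled,
the two copies are joined into one Jordan chain, and an average is
taken over all copies. Additional orthogonal summands were used in
\cite{BCNV}. The scheme requires polynomials which act independently
on the two copies. Here they are obtained from Lavrentiev's theorem on
an arc, and the additional summands are normal matrices with spectrum
on this arc. Adding a normal summand in order to obtain $(G_1)$ is an
old device, cf.\ \cite{Lue}, but now the estimate \eqref{scale} has to
survive the perturbations which destroy the invariant subspaces. For
this purpose it is transferred back and forth between open sets, where
it is stable under perturbations, and arcs, where polynomial
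approximation is available.

\section{Preliminaries}

A \textit{matrix} is an operator in a finite-dimensional Hilbert
space. An \textit{arc} is the image $\Gamma$ of a continuous injective
map $\gamma:[0,1]\to\dC$, and $\|\gamma-\gamma'\|$ denotes the uniform
distance between two such maps. For $\rho>0$ let
\[
 \Gamma(\rho)=\{\,z\in\dC:\,\dist(z,\Gamma)\le\rho\,\}.
\]
Throughout, $h$ is a fixed continuous increasing function on
$[0,\infty)$ with $h(t)/t\to0$ as $t\to0$, and $\cH^h$ is the
corresponding Hausdorff measure. Every set of $\sigma$-finite length
is a null set for $\cH^h$.

\subsection{Polynomials on arcs}

An arc has no interior points and its complement is connected.
Therefore every continuous function on an arc is a uniform limit of
polynomials. This is Lavrentiev's theorem, a special case of
Mergelyan's theorem \cite[Theorem~20.5]{Ru}.

\begin{lemma}\label{interp}
Let $\Lambda$ be a finite subset of an arc $\Gamma$, let $\delta>0$,
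and let $f:\Lambda\to\dC$ satisfy $|f|\le\delta$. Then there is a
polynomial $p$ with $p=f$ on $\Lambda$ and $\|p\|_\Gamma\le2\delta$.
\end{lemma}

\begin{proof}
Extend $f$ continuously to $\Gamma$ with $|f|\le\delta$ and choose
polynomials $q_j$ which converge to $f$ uniformly on $\Gamma$. The
Lagrange polynomials $l_j$ which interpolate $q_j-f$ on $\Lambda$ tend
to zero uniformly on $\Gamma$. Take $p=q_j-l_j$ with $j$ large.
\end{proof}

\subsection{Arcs through countable sets}

A homeomorphism $\psi$ of $\dC$ will be called \textit{admissible} if
$\dC$ is a countable union of sets on each of which $\psi$ is
Lipschitz. Compositions of admissible homeomorphisms are admissible.
The restriction $\gamma$ of such a homeomorphism to $[0,1]$ is called
an \textit{admissible path}. Its image $\Gamma$ is an arc of
$\sigma$-finite length, so that $\cH^h(\Gamma)=0$.

\begin{lemma}\label{arc}
Let $\gamma$ be an admissible path with image $\Gamma$ and let
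$\rho>0$. Then $\Gamma$ has an open neighborhood $O$ such that every
countable compact set $F\subset O$ is contained in the image of an
admissible path $\gamma'$ with $\|\gamma'-\gamma\|\le\rho$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the restriction of $\psi$. Choose $\alpha>0$ such that
$|\psi(u)-\psi(x)|\le\rho$ whenever $x\in[0,1]$ and $|u-x|\le4\alpha$,
and put
\[
 O=\psi\big(\{\,x+iy:\,-\alpha<x<1+\alpha,\ |y|<\alpha\,\}\big).
\]
Let $F\subset O$ be nonempty, countable, and compact, and let
$F_0=\psi^{-1}(F)$. For all but countably many $\beta\in(0,1)$ the map
$\omega(x+iy)=x-\beta y$ is injective on $F_0$. Fix such a $\beta$.
Then there is a continuous real function $g$ on the countable compact
set $\omega(F_0)\subset[-2\alpha,1+2\alpha]$ such that $|g|\le\alpha$
and
\[
 u=\omega(u)+(\beta+i)g(\omega(u)),\quad u\in F_0.
\]
Extend $g$ continuously to $\dR$ so that it is affine on the bounded
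complementary intervals of $\omega(F_0)$ and constant on the two
unbounded ones. With $\ell(x)=(1+4\alpha)x-2\alpha$ define
\[
 \chi(x+iy)=\ell(x)+(\beta+i)\big(y+g(\ell(x))\big).
\]
The map $\chi$ is a homeomorphism of $\dC$. It is admissible, since
$\dC$ is covered by countably many vertical strips and lines on each
of which $\chi$ is real affine. Moreover, $F_0\subset\chi([0,1])$ and
$|\chi(x)-x|\le4\alpha$ on $[0,1]$. Hence the restriction $\gamma'$ of
$\psi\circ\chi$ to $[0,1]$ has the required properties.
\end{proof}

\subsection{Approximation by nilpotent matrices}

The next lemma is a finite-dimensional form of Herrero's theorem on
normal limits of nilpotent operators \cite{He}. For the triangular
matrices in its proof cf.\ \cite{Ka}.

\begin{lemma}\label{nilp}
Let $\Gamma$ be an arc containing $0$, let $Z\subset\Gamma$ be finite,
and let $A$ be a diagonalizable matrix with $\sigma(A)\subset\Gamma$.
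Then for every $\eta>0$ there are a normal matrix $N$ with
$Z\subset\sigma(N)\subset\Gamma$ and a nilpotent matrix $Q$ such that
$\|Q-A\oplus N\|<\eta$.
\end{lemma}

\begin{proof}
Let $E_n$ be the $n\times n$ matrix with entries $1/(j-k)$ for $j>k$
and $0$ for $j\le k$. Hilbert's inequality gives $\|E_n-E_n^*\|\le\pi$,
while testing on a constant vector gives
\[
 \|\RE E_n\|\ge\frac1n\sum_{j=1}^{n-1}\frac{n-j}{j}\to\infty .
\]
Thus $Q_n=E_n/\|\RE E_n\|$ is nilpotent, $H_n=\RE Q_n$ is selfadjoint
of norm one, and $\|Q_n-H_n\|\to0$.

Let $\lambda\in\Gamma$ and $\delta>0$. Choose a continuous map
$f:[-1,1]\to\Gamma$ with $f(0)=0$ and $f(\pm1)=\lambda$, and a
polynomial $p$ with $p(0)=0$ and $|p-f|<\delta/2$ on $[-1,1]$. Then
$f(H_n)$ is normal, $\lambda\in\sigma(f(H_n))\subset\Gamma$, the
matrix $p(Q_n)$ is nilpotent, and $\|p(Q_n)-f(H_n)\|<\delta$ for large
$n$.

Write $A=VDV^{-1}$ with $D$ normal. Apply the preceding construction
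to each eigenvalue of $D$, counted with multiplicity, and to each
point of $Z$, and take the orthogonal sum. Up to unitary equivalence
this gives a normal matrix $D\oplus N$ with
$Z\subset\sigma(N)\subset\Gamma$, which is within $\delta$ of a
nilpotent matrix $Q_0$. Put $W=V\oplus I$ and $Q=WQ_0W^{-1}$. Then
\[
 \|Q-A\oplus N\|\le\max\{1,\|V\|\}\max\{1,\|V^{-1}\|\}\,\delta,
\]
which is less than $\eta$ if $\delta$ is small.
\end{proof}

The following way of joining two blocks goes back to \cite{Cl}.

\begin{lemma}\label{link}
Let $Q_\pm$ be nilpotent matrices in the spaces $\sE_\pm$ and let
$\eta>0$. Then there is a nilpotent matrix $Q$ in $\sE_-\oplus\sE_+$
with $\|Q-Q_-\oplus Q_+\|<\eta$ and the following property: if $v$ has
a nonzero component in $\sE_-$ and $w$ has a nonzero component in
$\sE_+$, then $(p(Q)v,w)>0$ for some polynomial $p$ with $p(0)=0$.
\end{lemma}

\begin{proof}
Choose orthonormal bases in which $Q_-$ and $Q_+$ are strictly lower
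triangular, and list them as $e_1,\dots,e_d$, beginning with the basis
of $\sE_-$. Let $Q$ be obtained from $Q_-\oplus Q_+$ by a small change
of the entries just below the diagonal which makes all of them
nonzero. The first nonzero coordinate of $v$ has an index
$j\le\dim\sE_-$, and for $1\le k\le d-j$ the first nonzero coordinate
of $Q^kv$ has the index $j+k$. Hence these vectors have the same span
as $e_{j+1},\dots,e_d$, and this span contains $\sE_+$. Choose $p$
such that $p(Q)v$ is the component of $w$ in $\sE_+$.
\end{proof}

\section{Sets which control an operator}

\subsection{Basic properties}

In this section and the next one a sequence $1\le c_1\le c_2\le\cdots$
with $c_m\to\infty$ is fixed. Let $\cR_m$ be the set of all rational
functions $r$ of degree at most $m$ with $r(0)=0$.

\begin{definition}\label{defcontrol}
Let $A$ be a bounded operator and let $X$ be a bounded set containing
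$\sigma(A)\cup\{0\}$. The set $X$ \textit{controls} $A$ if
\begin{equation}\label{control}
 \|r(A)\|\le\theta\,c_m\|r\|_X
\end{equation}
holds with $\theta=1$ for all $m\in\dN$ and all $r\in\cR_m$ which are
bounded on $X$. It \textit{strictly controls} $A$ if the same is true
with one constant $\theta<1$.
\end{definition}

If $X$ controls $A$, then so does every larger bounded set. A normal
operator is controlled by every bounded set which contains its
spectrum and $0$. If $X$ controls $A$, then \eqref{control} with
$r(\lambda)=(\lambda-z)^{-1}+z^{-1}$ gives
\begin{equation}\label{res}
 \|(A-z)^{-1}\|\le\frac{3c_1}{\dist(z,X)},\quad z\notin\ovl X.
\end{equation}
It follows that a compact set which controls each summand of a finite
or infinite orthogonal sum also controls the sum.

\subsection{From compact sets to open sets}

\begin{lemma}\label{thick}
Let $U$ be a bounded connected open set containing $0$.
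\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item If $U$ strictly controls a matrix $A$, then it strictly controls
all matrices which are sufficiently close to $A$.
\item Let $\Gamma\subset U$ be compact and $0\in\Gamma$. There is
$\eta>0$, depending only on $\Gamma$, $U$, and $c_1$, such that $U$
strictly controls every nilpotent matrix $A$ which is within $\eta$ of
a matrix $B$ controlled by $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a cycle in $U$ surrounding $\sigma(A)$. It also surrounds
$\sigma(A')$ if $A'$ is close to $A$, and the resolvent of $A'$ tends
to that of $A$ uniformly on the cycle as $A'\to A$. Hence for each
$\delta>0$ Cauchy's formula gives $\|r(A')-r(A)\|\le\delta\|r\|_U$ for
all $r$, provided that $A'$ is close enough to $A$. Since $c_m\ge1$,
the assertion follows.

(ii) By Montel's theorem and the maximum principle there is $\theta<1$
such that $\|f\|_\Gamma\le\theta\|f\|_U$ for all bounded holomorphic
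functions $f$ on $U$ with $f(0)=0$. Let $\cC$ be a cycle in
$U\setminus\Gamma$ with index $1$ on $\Gamma$ and index $0$ outside
$U$. By \eqref{res} the resolvent of $B$ is bounded on $\cC$ by
$M=3c_1/\dist(\cC,\Gamma)$. If $\|A-B\|\le\eta\le1/(2M)$, then the
resolvents of $A$ and $B$ differ on $\cC$ by at most $2M^2\eta$. Both
spectra lie in $\Gamma$. Therefore, if $\eta$ is small in terms of
$M$, $\theta$, and the length of $\cC$, then for $r\in\cR_m$
\[
 \|r(A)\|\le\|r(B)\|+\frac{1-\theta}{2}\,\|r\|_U
 \le\frac{1+\theta}{2}\,c_m\|r\|_U. \qedhere
\]
\end{proof}

\subsection{From open sets to countable sets}

The passage in the opposite direction is more delicate, because a
rational function which is bounded on a countable subset of $U$ may
have poles in $U$.

\begin{lemma}\label{ratlim}
Let $f_k$ be rational functions of degree at most $m$ with
$|f_k|\le1$ on sets $X_k$. Assume that $\dist(z,X_k)\to0$ for every
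$z$ in a nonempty open set $G$. Then a subsequence of $(f_k)$
converges, locally uniformly outside a finite set, to a rational
function $f$ of degree at most $m$ with $|f|\le1$ on $G$.
\end{lemma}

\begin{proof}
Write $f_k=p_k/q_k$ in lowest terms, normalized so that the largest
modulus of a coefficient of $p_k$ or $q_k$ is one. Along a subsequence
$p_k\to p$ and $q_k\to q$, where $p$ and $q$ are not both zero. The
inequality $|p_k|\le|q_k|$ on $X_k$ implies $|p|\le|q|$ on $G$. Hence
$q\ne0$, and $f_k\to p/q$ locally uniformly outside the zeros of $q$.
\end{proof}

\begin{proposition}\label{thin}
Let $A$ be a diagonalizable matrix which is strictly controlled by a
bounded open set $U$. Then $A$ is controlled by a countable compact
set $F\subset\ovl U$.
\end{proposition}

\begin{proof}
Let $\Lambda=\sigma(A)\cup\{0\}$. There are countable compact sets
$\Lambda\subset F_1\subset F_2\subset\dots\subset\ovl U$ such that
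\begin{equation}\label{net}
 \dist(z,F_k)\le\frac1k\,\dist(z,\Lambda),\quad z\in\ovl U.
\end{equation}
Indeed, let $F_0=\Lambda$ and obtain $F_k$ by adding to $F_{k-1}$, for
each $j\in\dZ$, a finite $2^{-j}/k$-net of the compact set
$\{\,z\in\ovl U:\,2^{-j}\le\dist(z,\Lambda)\le2^{1-j}\,\}$. The added
points accumulate only at $\Lambda$.

Since $A$ is diagonalizable, there is a constant $\kappa$ such that
$\|r(A)\|\le\kappa\|r\|_\Lambda$ for all $r$. Hence the inequality
\begin{equation}\label{goal}
 \|r(A)\|\le c_m\|r\|_{F_k},\quad r\in\cR_m,
\end{equation}
holds for all $k$ if $c_m\ge\kappa$. Only finitely many $m$ remain, so
it suffices to show that for each fixed $m$ it holds for some $k$.
Suppose that this is false. Then there are $r_k\in\cR_m$ with
\[
 \|r_k\|_{F_k}\le1,\quad\|r_k(A)\|\ge c_m.
\]
By \eqref{net} and Lemma~\ref{ratlim} it can be assumed that $r_k\to r$
locally uniformly outside a finite set $Y$, where $\deg r\le m$ and
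$\|r\|_U\le1$. It will be shown that, along a further subsequence,
\begin{equation}\label{values}
 r_k(\lambda)\to r(\lambda),\quad\lambda\in\Lambda.
\end{equation}
This gives $r\in\cR_m$ and $r_k(A)\to r(A)$, so that
$\|r(A)\|\ge c_m$, contrary to the assumption of strict control.

Fix $\lambda\in\Lambda$ and choose $s_0>0$ such that the disk
$|z-\lambda|\le s_0$ lies in $U$ and contains no point of
$Y\setminus\{\lambda\}$. Let
\[
 M_k(s)=\frac{1}{2\pi i}\int_{|z-\lambda|=s}\frac{r_k(z)}{z-\lambda}\,dz.
\]
Then $M_k(s_0)\to r(\lambda)$, and $M_k(s)=r_k(\lambda)$ for small
$s$, since $\lambda\in F_k$ is not a pole of $r_k$. Let
$0<d_{k,1}<\dots<d_{k,l}<s_0$ be the distances from $\lambda$ to the
poles of $r_k$ in the disk. The function $M_k$ is constant on each of
the intervals into which these numbers divide $(0,s_0]$. After passing
to a subsequence, $l\le m$ does not depend on $k$ and each ratio
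$d_{k,j+1}/d_{k,j}$ has a limit in $[1,\infty]$. If $l=0$, there is
nothing to prove. Otherwise $d_{k,l}\to0$ by the choice of $s_0$.
Divide the indices $1,\dots,l$ into groups by cutting wherever the
limit of the ratio is infinite.

Consider one group. Its distances lie in an interval $[d_k,b_0d_k]$,
where $d_k$ is the smallest of them and $b_0$ does not depend on $k$.
The functions $f_k(z)=r_k(\lambda+d_kz)$ are bounded by one on
$X_k=(F_k-\lambda)/d_k$, and \eqref{net} shows that
$\dist(z,X_k)\le|z|/k$ for each $z\in\dC$ and all large $k$. By
Lemma~\ref{ratlim} with $G=\dC$ and Liouville's theorem, a subsequence
of $(f_k)$ converges to a constant, locally uniformly outside a finite
set. Choose $0<a<1$ and $b>b_0$ such that the circles $|z|=a$ and
$|z|=b$ avoid this set. Then
\[
 M_k(bd_k)-M_k(ad_k)\to0.
\]
For large $k$ the intervals $(ad_k,bd_k)$ of the different groups are
disjoint subintervals of $(0,s_0)$ which cover all the numbers
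$d_{k,j}$. Summation over the groups gives
$M_k(s_0)-r_k(\lambda)\to0$. This proves \eqref{values}.
\end{proof}

\section{The construction}

\subsection{The inductive step}

\begin{definition}\label{defstage}
A \textit{stage} is a collection $\Sigma=\{\sK,A,\gamma,\rho,U,\cP\}$
with the following properties:
\begin{enumerate}
\item[(S1)] $A$ is a nilpotent matrix in $\sK\ne\{0\}$, $\gamma$ is an
admissible path whose image $\Gamma$ contains $0$, and $0<\rho\le1$;
\item[(S2)] $U$ is a connected open set with
$\Gamma\subset U\subset\Gamma(\rho)$ which strictly controls $A$;
\item[(S3)] every countable compact subset of $\ovl U$ lies in the
image of an admissible path $\gamma'$ with
$\|\gamma'-\gamma\|\le\rho/2$;
\item[(S4)] $\cP$ is a finite set of polynomials, $0\in\cP$, and each
$p\in\cP$ satisfies
\[
 p(0)=0,\quad\|p(A)\|<1,\quad\|p\|_{\Gamma(\rho)}\le1.
\]
\end{enumerate}
\end{definition}

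In the next proposition $J_-$ and $J_+$ denote the embeddings of $\sK$
as the first and the second summand of $\sK\oplus\sK\oplus\sL$.

\begin{proposition}\label{step}
Let $\Sigma$ be a stage and let $0<\eps<1$. Then there are a normal
matrix $N$ in a space $\sL$, a stage
$\Sigma'=\{\sK',A',\gamma',\rho',U',\cP'\}$ with
$\sK'=\sK\oplus\sK\oplus\sL$, and a number $\mu>0$ such that:
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item $\|\gamma'-\gamma\|\le\rho/2$, $\rho'\le\rho/2$, and
$|\gamma'(x)-\gamma'(y)|>2\rho'$ whenever $|x-y|\ge\eps$;
\item $\Gamma'(\rho')$ is covered by finitely many sets whose
diameters $t_j$ satisfy $\sum h(t_j)<\eps$;
\item $\sigma(N)$ is an $\eps$-net of $\Gamma'$, contained in
$\Gamma'$, and $\|A'-A\oplus A\oplus N\|\le\eps$;
\item for all $p_-,p_+\in\cP$ there is $p\in\cP'$ with
\[
 \|p(A')-p_-(A)\oplus p_+(A)\oplus0\|\le\eps;
\]
\item if $v,w\in\sK'$ satisfy $\|v\|,\|w\|\le2$ and
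$\|J_-^*v\|,\|J_+^*w\|\ge1/3$, then $\RE(p(A')v,w)\ge\mu$ for some
$p\in\cP'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{The arc.} Write $A$ in strictly triangular form and add small
diagonal entries in two ways, all $2\dim\sK$ of them being distinct
and nonzero. This gives diagonalizable matrices $A_-$ and $A_+$ such
that $\sigma(A_-)$, $\sigma(A_+)$, and $\{0\}$ are pairwise disjoint.
If the entries are small enough, then $\|A_\pm-A\|\le\eps/2$, the set
$U$ strictly controls $A_\pm$ by Lemma~\ref{thick}(i), and by (S4)
\begin{equation}\label{Apm}
 \|p(A_\pm)\|<1,\quad\|p(A_\pm)-p(A)\|\le\frac\eps2,\quad
 \|p\|_{\sigma(A_\pm)}\le\frac\eps4,\qquad p\in\cP.
\end{equation}
By Proposition~\ref{thin} the matrix $A_-\oplus A_+$ is controlled by
a countable compact subset of $\ovl U$. Let $\gamma'$ be a path
through this set as in (S3). Its image $\Gamma'$ contains $0$ and
$\sigma(A_\pm)$, and it controls $A_-\oplus A_+$.

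\textit{The polynomials.} For each pair $p_-,p_+\in\cP$,
Lemma~\ref{interp} and \eqref{Apm} give a polynomial $p$ with $p(0)=0$,
$p=p_\pm$ on $\sigma(A_\pm)$, and $\|p\|_{\Gamma'}\le\eps/2$. Since
$A_\pm$ are diagonalizable, $p(A_\pm)=p_\pm(A_\pm)$. Let $\cQ$ be the
finite set of the polynomials chosen in this way.

The compact set $\Gamma'$ is a null set for $\cH^h$, so it has a
finite open cover with $\sum h(t_j)<\eps$. Choose $\rho'>0$ so small
that (i) and (ii) hold and that $\|p\|_{\Gamma'(\rho')}\le1$ for
$p\in\cQ$. By Lemma~\ref{arc} there is $0<\delta\le\rho'$ such that
the connected open set $U'=\{\,z:\,\dist(z,\Gamma')<\delta\,\}$
satisfies (S3) with $\gamma'$ and $\rho'$ in place of $\gamma$ and
$\rho$.

\textit{The matrix.} Let $N$ be any normal matrix with
$\sigma(N)\subset\Gamma'$ and let $B=A_-\oplus A_+\oplus N$. Then
$\Gamma'$ controls $B$. If $p\in\cQ$ corresponds to the pair
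$p_-,p_+$, then
\[
 p(B)=p_-(A_-)\oplus p_+(A_+)\oplus p(N),\quad\|p(N)\|\le\eps/2.
\]
By \eqref{Apm} this operator is within $\eps/2$ of
$p_-(A)\oplus p_+(A)\oplus0$, and its norm is bounded by a number less
than one which does not depend on $N$. Also $\|B\|$ is bounded
independently of $N$. In view of Lemma~\ref{thick}(ii) there is
therefore a number $0<\eta\le\eps/2$, \textit{independent of} $N$,
with the following property: every nilpotent matrix $A'$ with
$\|A'-B\|\le\eta$ is strictly controlled by $U'$ and satisfies
\begin{equation}\label{Qest}
 \|p(A')\|<1,\quad\|p(A')-p(B)\|\le\eps/2,\qquad p\in\cQ.
\end{equation}

Now let $Z\subset\Gamma'$ be a finite $\eps$-net. By Lemma~\ref{nilp}
there are normal matrices $N_\pm$ in spaces $\sL_\pm$, with
$Z\subset\sigma(N_\pm)\subset\Gamma'$, and nilpotent matrices $Q_\pm$
in $\sE_\pm=\sK\oplus\sL_\pm$ which are within $\eta/2$ of
$A_\pm\oplus N_\pm$. Let $A'$ be the matrix given by Lemma~\ref{link}
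for $Q_\pm$ and $\eta/2$. Put $\sL=\sL_-\oplus\sL_+$ and
$N=N_-\oplus N_+$, and identify $\sE_-\oplus\sE_+$ with
$\sK'=\sK\oplus\sK\oplus\sL$ so that $J_\pm\sK\subset\sE_\pm$. Then
$\|A'-B\|\le\eta$. Hence (S2) holds for $A'$ and $U'$, and (iii) is
satisfied. By \eqref{Qest} also (iv) holds, provided that
$\cQ\subset\cP'$.

\textit{The number $\mu$.} The pairs $(v,w)$ in (v) form a compact
set. For each of them Lemma~\ref{link} gives a polynomial $p$ with
$p(0)=0$ and $(p(A')v,w)>0$. After multiplication by a small positive
number, $\|p(A')\|<1$ and $\|p\|_{\Gamma'(\rho')}\le1$. By compactness
there is a finite set $\cQ'$ of such polynomials for which the
continuous function $\max_{p\in\cQ'}\RE(p(A')v,w)$ is positive at all
these pairs. Let $\mu$ be its minimum and let
$\cP'=\cQ\cup\cQ'\cup\{0\}$. Then (v) and (S4) hold.
\end{proof}

\subsection{The limit operator}\label{seclimit}

Let $\gamma_0$ be any admissible path through $0$ and let
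$0<\rho_0\le1$. Put $\sK_0=\dC$, $A_0=0$, and $\cP_0=\{0\}$. By
Lemma~\ref{arc} these data form a stage $\Sigma_0$ together with a
sufficiently small connected neighborhood $U_0$ of $\Gamma_0$. For
$n\ge1$ let $\Sigma_n$, $N_n$, and $\mu_n$ be obtained from
$\Sigma_{n-1}$ by Proposition~\ref{step} with
\begin{equation}\label{epsn}
 \eps=\eps_n:=2^{-n}\min\Big\{\frac{\rho_0}{4},\
 \frac{\mu_1}{4},\dots,\frac{\mu_{n-1}}{4},\
 \frac1{L_1},\dots,\frac1{L_{n-1}}\Big\}.
\end{equation}
Here $L_k\ge1$ is a constant such that
$\|p(S)-p(S')\|\le L_k\|S-S'\|$ for all $p\in\cP_k$ and all operators
$S,S'$ of norm at most $R=\max|\gamma_0|+2$.

By Proposition~\ref{step}(i) the compact sets $X_n=\Gamma_n(\rho_n)$
decrease, and the paths $\gamma_n$ converge uniformly to a continuous
map $\gamma$ with $\|\gamma-\gamma_n\|\le\rho_n$. The same statement
shows that $\gamma(x)\ne\gamma(y)$ if $|x-y|\ge\eps_n$. Hence the
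image $\Gamma$ of $\gamma$ is an arc, and
\begin{equation}\label{Xn}
 \Gamma\subset X_n\subset\Gamma(2\rho_n),\quad\rho_n\to0.
\end{equation}
In particular $0\in\Gamma$, and Proposition~\ref{step}(ii) gives
$\cH^h(\Gamma)=0$.

Identify $\sK_{n-1}$ with a subspace of
$\sK_n=\sK_{n-1}\oplus\sK_{n-1}\oplus\sL_n$ by means of the isometry
\begin{equation}\label{embed}
 u\mapsto\frac{1}{\sqrt2}\,(u,u,0).
\end{equation}
Let $\sH$ be the completion of $\bigcup_n\sK_n$ and let $P_n$ be the
orthogonal projection of $\sH$ onto $\sK_n$. Define the matrices
$A_{n,k}$ in $\sK_k$ by
\[
 A_{n,n}=A_n,\qquad A_{n,k}=A_{n,k-1}\oplus A_{n,k-1}\oplus N_k,
 \quad k>n.
\]
The subspace $\sK_{k-1}$ reduces $A_{n,k}$. The restriction to
$\sK_{k-1}$ is $A_{n,k-1}$, and the restriction to
$\sK_k\ominus\sK_{k-1}$ is unitarily equivalent to
$A_{n,k-1}\oplus N_k$. Thus for fixed $n$ these matrices define a
bounded operator $T_n$ in $\sH$. It is an orthogonal sum of copies of
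$A_n$ and of $N_k$, $k>n$, each of which occurs infinitely often. The
subspace $\sK_n$ reduces $T_n$, and the restriction to $\sK_n$ is
$A_n$. Since $\sigma(N_k)\subset X_n$ for $k>n$, it follows from (S2)
and (S4) that
\begin{equation}\label{Tn}
 X_n\ \text{controls}\ T_n,\qquad\|p(T_n)\|\le1,\quad p\in\cP_n.
\end{equation}
Furthermore, $\|T_n-T_{n-1}\|=\|A_n-A_{n-1,n}\|\le\eps_n$ by
Proposition~\ref{step}(iii). Therefore the limit
\begin{equation}\label{T}
 T=\lim_{n\to\infty}T_n
\end{equation}
exists in norm. The operator $T_0$ is normal with spectrum in $X_0$,
and $\sum_n\eps_n\le\rho_0/4$. Hence $T$ and all $T_n$ have norm at
most $R$, and \eqref{epsn} gives
\begin{equation}\label{pT}
 \|T-T_0\|\le\rho_0/4,\qquad
 \|p(T)-p(T_n)\|\le2^{-n},\quad p\in\cP_n,\ n\ge1.
\end{equation}

\begin{proposition}\label{spectrum}
The spectrum of the operator $T$ in \eqref{T} is $\Gamma$, and
$\Gamma$ controls $T$.
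\end{proposition}

\begin{proof}
Let $z\in\Gamma$. By Proposition~\ref{step}(iii) there are
$z_n\in\sigma(N_{n+1})$ with $z_n\to z$. Each $z_n$ is an eigenvalue
of $T_n$, so $T-z$ is a norm limit of noninvertible operators. Hence
$z\in\sigma(T)$.

Let $z\notin\Gamma$. By \eqref{Xn}, \eqref{Tn}, and \eqref{res} the
operators $(T_n-z)^{-1}$ exist and are uniformly bounded for large
$n$. Therefore $T-z$ is invertible and
$(T_n-z)^{-1}\to(T-z)^{-1}$. Consequently, if $r\in\cR_m$ has no poles
on $\Gamma$, then
\[
 \|r(T)\|=\lim_{n\to\infty}\|r(T_n)\|
 \le c_m\lim_{n\to\infty}\|r\|_{X_n}=c_m\|r\|_\Gamma. \qedhere
\]
\end{proof}

\subsection{Absence of invariant subspaces}

The proof of the next proposition is the averaging argument of
\cite{Cl}; cf.\ \cite[Lemma~2.3]{Ba}.

\begin{proposition}\label{transitive}
The operator $T$ in \eqref{T} is transitive.
\end{proposition}

\begin{proof}
It suffices to find, for any unit vectors $f,g\in\sH$, a polynomial
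$p$ with $(p(T)f,g)\ne0$. For $v,w\in\sK_k$ put
\[
 \Phi_k(v,w)=\max_{p\in\cP_k}\RE(p(A_k)v,w).
\]
Then $\Phi_k\ge0$, because $0\in\cP_k$, and Proposition~\ref{step}(iv)
shows that
\begin{equation}\label{rec}
 \Phi_k(v,w)\ge\Phi_{k-1}(J_-^*v,J_-^*w)+\Phi_{k-1}(J_+^*v,J_+^*w)
 -\eps_k\|v\|\,\|w\|.
\end{equation}

Fix $n\ge1$ such that $a=P_{n-1}f$ and $b=P_{n-1}g$ satisfy
$\|f-a\|\le1/8$ and $\|g-b\|\le1/8$. Let $k>n$, $v=P_kf$, and
$w=P_kg$. For each sequence $s$ of $k-n$ signs let $J_s:\sK_n\to\sK_k$
be the corresponding product of the embeddings $J_\pm$. These
$2^{k-n}$ isometries have mutually orthogonal ranges. Put
$v_s=2^{(k-n)/2}J_s^*v$ and $w_s=2^{(k-n)/2}J_s^*w$. Apply \eqref{rec}
repeatedly. By the Cauchy--Schwarz inequality the error terms which
arise at the level $j$ add up to at most $\eps_j$. Hence
\begin{equation}\label{aver}
 \Phi_k(v,w)\ge2^{n-k}\sum_s\Phi_n(v_s,w_s)-\sum_{j>n}\eps_j.
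\end{equation}

By \eqref{embed} one has $2^{(k-n)/2}J_s^*a=a$, and therefore
\[
 2^{n-k}\sum_s\|v_s-a\|^2=\sum_s\|J_s^*(v-a)\|^2\le\|v-a\|^2
 \le\frac1{64}.
\]
Thus $\|v_s-a\|>1/4$ for at most a quarter of the sequences $s$. The
same is true for $\|w_s-b\|$. So for at least half of the sequences
both norms are at most $1/4$. For such $s$ one has
$\|v_s\|,\|w_s\|\le5/4$. Moreover, $a\in\sK_{n-1}$ gives
$\|J_-^*a\|=\|a\|/\sqrt2$ for the embedding $J_-:\sK_{n-1}\to\sK_n$,
so that
\[
 \|J_-^*v_s\|\ge\frac{7}{8\sqrt2}-\frac14>\frac13.
\]
Likewise $\|J_+^*w_s\|>1/3$. By Proposition~\ref{step}(v),
$\Phi_n(v_s,w_s)\ge\mu_n$ for these $s$. Now \eqref{aver} and
\eqref{epsn} yield $\Phi_k(v,w)\ge\mu_n/4$.

Let $p\in\cP_k$ attain the maximum in $\Phi_k(v,w)$. Since $\sK_k$
reduces $T_k$,
\[
 (p(T_k)f,g)=(p(A_k)v,w)+(p(T_k)(f-v),g-w).
\]
Together with \eqref{Tn} and \eqref{pT} this gives
\[
 \RE(p(T)f,g)\ge\frac{\mu_n}{4}-\|f-P_kf\|\,\|g-P_kg\|-2^{-k}.
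\]
Here $n$ is fixed, so the right side is positive for large $k$.
\end{proof}

\section{Transitive operators and growth conditions}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $1\le C_1\le C_2\le\cdots$ be an unbounded sequence and let $h$ be
a continuous increasing function on $[0,\infty)$ with $h(t)/t\to0$ as
$t\to0$. Then there is a bounded operator $T$ in a separable
infinite-dimensional Hilbert space such that:
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item $T$ has no nontrivial closed invariant subspace;
\item $\sigma(T)$ is an arc and $\cH^h(\sigma(T))=0$;
\item $\|r(T)\|\le C_m\|r\|_{\sigma(T)}$ for every $m\in\dN$ and every
rational function $r$ of degree at most $m$ with poles off
$\sigma(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Carry out the construction of Subsection~\ref{seclimit} with
\[
 c_m=\max\{1,(C_m-1)/2\}.
\]
Then (i) and (ii) follow from Propositions~\ref{transitive} and
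\ref{spectrum}. For (iii) it suffices to show that $\|r(T)\|\le C_m$
when $\deg r\le m$ and $\|r\|_\Gamma<1$. Put $a=r(0)$, so that $|a|<1$.

If $c_m>1$, then $r-a\in\cR_m$ gives $\|r(T)\|\le1+2c_m=C_m$. If
$c_m=1$, let $q=(r-a)/(1-\ovl ar)$. Then $q\in\cR_m$ and
$\|q\|_\Gamma<1$, so that $q(T)$ is a contraction. Hence its
M\"obius transform
\[
 r(T)=(q(T)+a)(I+\ovl aq(T))^{-1}
\]
is a contraction, too.
\end{proof}

\begin{corollary}\label{corG1}
For every $k\in\dN$ there is a transitive operator $T$, whose spectrum
is an arc of Hausdorff dimension one, such that
$\|r(T)\|=\|r\|_{\sigma(T)}$ for all rational functions $r$ of degree
at most $k$ with poles off $\sigma(T)$. In particular, $T$ satisfies
the growth condition $(G_1)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $C_m=\max\{1,m/k\}$ and
$h(t)=t/\log(e+1/t)$. The inequality $\|r(T)\|\ge\|r\|_{\sigma(T)}$
follows from the spectral mapping theorem. The choice
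$r(\lambda)=(\lambda-z)^{-1}$ gives \eqref{G1}.
\end{proof}

\begin{corollary}\label{corAS}
Let $1\le C_1\le C_2\le\cdots$. Then the following statements are
equivalent:
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item every operator in $\sH$ which satisfies \eqref{scale} has a
nontrivial closed invariant subspace;
\item the sequence $(C_m)$ is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) This follows from Theorem~\ref{main}.

(ii) $\Rightarrow$ (i) In this case \eqref{Kspec} holds with
$K=\sup_mC_m$, and an operator whose spectrum is a $K$-spectral set
has a nontrivial closed invariant subspace by \cite{St80}.
\end{proof}

\subsection{Rectifiable spectra}

The arc in Theorem~\ref{main} cannot have finite length. This follows
by the classical method of integrating the resolvent across the
spectrum, cf.\ \cite[Chapter~6]{RR}, for which a single tangent is
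enough.

\begin{proposition}\label{rect}
Let $T$ be a bounded operator whose spectrum is a rectifiable arc
$\Gamma$, and assume that $\|(T-z)^{-1}\|\le C/\dist(z,\Gamma)$ for
$z\notin\Gamma$. Then $T$ is not transitive.
\end{proposition}

\begin{proof}
The arc length parametrization of $\Gamma$ has a derivative of modulus
one at some interior parameter. After a translation and a rotation of
$T$ the corresponding point is $0$ and the derivative is $1$. Then
there is $d>0$ such that the two components $\Gamma_\pm$ of
$\Gamma\setminus\{0\}$ satisfy $\pm\RE z\ge2|\IM z|$ for
$z\in\Gamma_\pm$, $|z|\le2d$. Hence, with $R(z)=(z-T)^{-1}$,
\begin{equation}\label{sector}
 \sup\{\,\|zR(z)\|:\,0<|z|\le d,\ |\IM z|\ge|\RE z|\,\}<\infty.
\end{equation}
Let $\cC$ be the closed curve formed by the segment $[-id,id]$ and a
polygonal path from $id$ to $-id$ in $\dC\setminus\Gamma$. Its index
$\nu(\zeta)$ has constant values $\nu_\pm$ near $\Gamma_\pm$ and on
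small half-disks $\{|\zeta|<d',\ \pm\RE\zeta>0\}$, and
$|\nu_+-\nu_-|=1$. Define
\[
 S=\frac1{2\pi i}\int_{\cC}zR(z)\,dz,\qquad
 G(\zeta)=\frac1{2\pi i}\int_{\cC}\frac{zR(z)}{\zeta-z}\,dz,
 \quad\zeta\notin\cC.
\]
The resolvent identity gives
$R(\zeta)S=G(\zeta)+\nu(\zeta)\zeta R(\zeta)$, that is,
\begin{equation}\label{cont}
 R(\zeta)(S-\nu(\zeta)T)=G(\zeta)+\nu(\zeta)I,
 \quad\zeta\notin\Gamma\cup\cC.
\end{equation}
Let $Q=(S-\nu_+T)(S-\nu_-T)$. By \eqref{cont} the function
$\zeta R(\zeta)Q$ has a holomorphic continuation to
$\dC\setminus\{0\}$. It is bounded near $0$: for
$|\IM\zeta|\ge|\RE\zeta|$ use \eqref{sector}, and otherwise use
\eqref{cont} and $\|G(\zeta)\|=O(1/\dist(\zeta,\cC))$. By Liouville's
theorem $\zeta R(\zeta)Q=Q$, so that $TQ=0$.

Suppose that $T$ is transitive. Then every nonzero operator commuting
with $T$ is injective, and $TQ=0$ forces $S=\nu_+T$ or $S=\nu_-T$. Now
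\eqref{cont} shows that $R(\zeta)T=\zeta R(\zeta)-I$ is locally
bounded near $\Gamma_-$ or near $\Gamma_+$, respectively. This is
impossible, because $\Gamma_\pm\subset\sigma(T)\setminus\{0\}$.
\end{proof}

\subsection{Approximation of normal operators}

\begin{proposition}\label{approx}
Let $(C_m)$ and $h$ be as in Theorem~\ref{main}. A normal operator $N$
in $\sH$ is a norm limit of operators with the properties
{\rm (i)--(iii)} of that theorem if and only if $\sigma(N)$ is
connected.
\end{proposition}

\begin{proof}
If $\sigma(N)$ is disconnected, then all operators close to $N$ have
nontrivial Riesz projections and are not transitive.

Let $\sigma(N)$ be connected. The properties (i)--(iii) are preserved
by translations and by unitary equivalence, so it can be assumed that
$0\in\sigma(N)$. Let $0<\eps\le1$ and let $Z\subset\sigma(N)$ be a
finite $\eps$-net containing $0$. Let $N_Z$ be a normal operator with
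spectrum $Z$ and infinite-dimensional eigenspaces; it is unique up to
unitary equivalence. Every open set which meets $\sigma(N)$ has a
spectral projection of infinite rank. Hence, by moving each point of
$\sigma(N)$ to a nearest point of $Z$, one sees that $N$ is within
$\eps$ of a unitary copy of $N_Z$.

The open set $G=\{\,z:\,\dist(z,\sigma(N))<\eps\,\}$ is connected.
Thus there is a diffeomorphism of $\dC$, equal to the identity outside
a compact subset of $G$, which maps a finite subset of a segment in
$G$ onto $Z$. This gives an admissible path $\gamma_0$ with
$Z\subset\Gamma_0\subset G$. Start the construction of
Subsection~\ref{seclimit} with this path and with $\rho_0=\eps$. The
operator $T_0$ has an orthonormal basis of eigenvectors, and its
eigenvalues lie within $3\eps$ of $Z$. Conversely, each point of $Z$
is within $\rho_0/2+\eps_1\le\eps$ of an eigenvalue of $N_1$, and this
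eigenvalue has infinite multiplicity in $T_0$. Therefore $T_0$ is
within $3\eps$ of a unitary copy of $N_Z$. By \eqref{pT} a unitary
copy of $T$ is within $5\eps$ of $N$.
\end{proof}

\end{document}
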